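\documentclass[12pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\un}{\underline}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\HB}{\mathbf{H}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\fb}{\mathbf{f}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\one}{\ket{\mathbf{1}}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\eu}{eu}

\title[Soergel's conjecture for universal Coxeter groups]{A short proof of Soergel's conjecture for universal Coxeter groups}
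\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elias and Libedinsky showed that the indecomposable objects in the Hecke category of a universal Coxeter group categorify the Kazhdan-Lusztig basis whenever the two-colored quantum numbers are invertible. We prove this without constructing any idempotent: a shortest counterexample must be an alternating word, and one tridiagonal determinant rules it out. A separate argument recovers their exact criterion and their recursion, without Temperley-Lieb categories or quantum groups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of Elias and Libedinsky \cite{EL}, which lifts Dyer's formula for the Kazhdan-Lusztig basis of a universal Coxeter group to the Hecke category. The proof is in \S\ref{subsec:main} and takes less than a page. It is independent of \S\ref{sec:criterion}, where we recover the two complements to that theorem: the exact criterion for a single element, and the formula for the idempotents.

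\subsection{Two bases of the Hecke algebra}

A realization of a Coxeter group $W$ over a complete local ring $\Bbbk$ determines a diagrammatic category $\DC$, a version of Soergel bimodules which behaves well in every characteristic \cite{EW}. Its indecomposable objects $B_w$ give a basis $\{[B_w]\}$ of the Hecke algebra, to be compared with the Kazhdan-Lusztig basis $\{b_w\}$.

\begin{question}\label{q}
For which realizations, and for which $w$, is $[B_w]=b_w$?
\end{question}

Soergel's conjecture asserts equality for the standard real realizations. It was proved for universal Coxeter groups by Fiebig \cite{Fiebig}, and in general by Elias and Williamson \cite{EWHodge}. For universal groups, \cite{EL} answers Question \ref{q} for all realizations. Equality holds for every $w$ if the two-colored quantum numbers are invertible (Theorem \ref{thm:main} below). For a given $w$ it is decided by quantum binomial coefficients (Theorem \ref{thm:criterion}).

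\begin{example}
Let all off-diagonal Cartan entries be $-2$, so that quantum numbers are ordinary integers. In characteristic $0$ we always have $[B_w]=b_w$. In characteristic $2$ this fails for $sts$ and holds for $stst$, since $\binom21$ is even and the $\binom3m$ are odd.
\end{example}

\subsection{Jones-Wenzl projectors}

The proof in \cite{EL} extends the dihedral theory of \cite{Elias}. It introduces a multicolored Temperley-Lieb $2$-category, builds Jones-Wenzl projectors there by recursion, and analyzes planar graphs to match its morphisms with those of degree zero in $\DC$. The exact criterion rests further on Webster's appendix to \cite{EL}, which uses tilting modules for a quantum group to decide when a Jones-Wenzl projector exists. The two-colored form of that existence theorem was later proved by Hazi \cite{Hazi}. Recursive constructions of idempotents for other Coxeter groups are developed in \cite{ERT}. We use none of these results.

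\subsection{Techniques}

Take a shortest $w$ with $[B_w]\ne b_w$. Building $w$ from its last letter shows that the error is $b_z$, where $z$ is $w$ without its last two letters. Building it from its first letter shows that $z$ is also $w$ without its first two letters. So $w$ alternates between two letters. The obvious maps between $B_z$ and the word $\un w$ then pair by a deformed Cartan matrix of type $A$, whose determinant is a quantum number up to sign. They split off one more copy of $B_z$ than the error allows.

Reading multiplicities from such intersection forms is standard, and so is bounding $[B_w]$ by products with generators; see \cite{JeW,GJW}. We have not seen the two combined in this way to prove the theorem.

In \S\ref{sec:criterion} we follow Webster in asking when the kernel of all caps is complementary to the image of all cups, but we ask it in the localization of $\DC$ \cite{EWloc}. The answer is a sum over lattice paths. This sum is an equivariant multiplicity, and Proposition \ref{prop:Z} is an algebraic relative of the criterion of Juteau and Williamson \cite{JuW}. Such sums were evaluated for dihedral groups by Abe \cite{Abe}. The resulting formula for the idempotent is analogous to one of Frenkel and Khovanov \cite{FK}.

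\section{The Hecke category of a universal Coxeter group}

\subsection{The Hecke algebra}

Let $S$ be a finite set and $W=\langle S\mid s^2=1 \text{ for } s\in S\rangle$. Every $w\in W$ has a unique reduced word $\un w$, in which adjacent letters differ. Let $\HB$ be the Hecke algebra over $\ZM[v,v^{-1}]$, with Kazhdan-Lusztig basis $\{b_w\}$. For $\un x=s_1\cdots s_m$ and $s\in S$, Dyer's formula \cite[Lemma 6.1]{Dyer} reads
\begin{equation}\label{eq:dyer}
b_xb_s=\begin{cases}(v+v^{-1})b_x&\text{if } s=s_m,\\ b_{xs}+b_{xs_m}&\text{if } s=s_{m-1},\\ b_{xs}&\text{otherwise.}\end{cases}
\end{equation}
It follows quickly from \cite[\S2.3]{KL}: if $s\ne s_m$, a lower term $b_y$ of $b_xb_s$ has $ys<y$, hence $ys_m>y$, and this forces $y=xs_m$. The mirror image of \eqref{eq:dyer} computes $b_sb_x$.

\subsection{Realizations and quantum numbers}

Throughout, $\Bbbk$ is a complete local ring. Fix a free $\Bbbk$-module $\hg$ of finite rank, with roots $\alpha_s\in\hg^*$ and coroots $\alpha_s^\vee\in\hg$ such that $\langle\alpha_s,\alpha_s^\vee\rangle=2$. As in \cite{EL} we assume Demazure surjectivity: each root and coroot, viewed as a linear form, maps onto $\Bbbk$. The group acts by $s(f)=f-\langle f,\alpha_s^\vee\rangle\alpha_s$ on $\hg^*$, and hence on $R=\operatorname{Sym}(\hg^*)$, where $\deg\hg^*=2$.

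Put $a_{s,t}=\langle\alpha_t,\alpha_s^\vee\rangle$. For $s\neq t$ the \emph{two-colored quantum numbers} are given by
\[
[0]_{s,t}=0,\qquad [1]_{s,t}=1,\qquad [k+1]_{s,t}=-a_{s,t}[k]_{t,s}-[k-1]_{s,t}.
\]
Expansion along the first row gives, for the tridiagonal matrix of size $k-1$ below,
\begin{equation}\label{eq:det}
\det\begin{pmatrix}a_{s,t}&1&&\\ 1&a_{t,s}&1&\\ &1&a_{s,t}&\ddots\\ &&\ddots&\ddots\end{pmatrix}=(-1)^{k-1}[k]_{s,t}.
\end{equation}

\subsection{The diagrammatic category}

The objects of the monoidal category $\DC$ are the words in $S$. Its morphisms are generated by polynomials in $R$, \emph{dots} $s\to\emptyset$ and $\emptyset\to s$ of degree $1$, and \emph{merges} $ss\to s$ and \emph{splits} $s\to ss$ of degree $-1$. These make each $s$ a Frobenius algebra, and satisfy three more relations. A split followed by a merge is zero (the needle relation). The composite $\emptyset\to s\to\emptyset$ is $\alpha_s$ (the barbell relation). For $f\in R$, the difference $f\otimes 1_s-1_s\otimes s(f)$ is $(f-s(f))/\alpha_s$ times the composite $s\to\emptyset\to s$ (polynomial forcing). Flipping diagrams upside down is a contravariant involution $f\mapsto\overline f$.

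Let $\Kar(\DC)$ be the Karoubi envelope of the graded additive closure of $\DC$. We quote Soergel's categorification theorem and Hom formula from \cite[\S6]{EW}; see also \cite[Chapter 11]{EMTW} and \cite{EWloc}. Both hold whatever the values of the quantum numbers, and both are also used in \cite{EL}.\footnote{Some references take $\Bbbk$ to be a domain. This is harmless here: $\Bbbk$ is a quotient of a local domain, to which the realization lifts by Demazure surjectivity. The double leaves basis, from which Theorem \ref{thm:SCT} is deduced, then follows by base change.}

\begin{thm}\label{thm:SCT}
The category $\Kar(\DC)$ is Krull-Schmidt, and its indecomposable objects are the shifts of objects $B_w$, $w\in W$. The object $B_w$ occurs once in $\un w$, and no shift of it occurs in a shorter word. The other indecomposable summands of $\un w$ are shifts of $B_y$ with $\ell(y)<\ell(w)$. The split Grothendieck ring is $\HB$, with $[s]=[B_s]=b_s$ and $[X(1)]=v[X]$.

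Moreover, $\Hom^\bullet(X,Y)$ is a graded free $R$-module of graded rank $([X],[Y])$. Here the standard form on $\HB$ satisfies $(b_x,b_y)\in\delta_{x,y}+v\ZM[v]$.
\end{thm}

We need the Hom formula only as follows. If $[X]=\sum m_yb_y$ and $[Y]=\sum n_yb_y$ with $m_y,n_y\in\ZM$, then
\begin{equation}\label{eq:hom}
\Hom^{<0}(X,Y)=0,\qquad \Hom^0(X,Y)\text{ is free over $\Bbbk$ of rank }\textstyle\sum m_yn_y.
\end{equation}

\begin{lemma}\label{lem:noshift}
The object $\un w$ is a direct sum of unshifted objects $B_y$. Both $[\un w]$ and $[B_w]$ lie in $b_w+\sum_{\ell(y)<\ell(w)}\ZM b_y$.
\end{lemma}

\begin{proof}
Expand $[\un w]$ one letter at a time by \eqref{eq:dyer}. Every term ends in the letter just used, so the first case never arises. This proves the claim for $[\un w]$. A summand $B_y(j)$ of $\un w$ gives nonzero maps between $\un y$ and $\un w$ of degrees $j$ and $-j$, so $j=0$ by \eqref{eq:hom}. The claim for $[B_w]$ follows by induction.
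\end{proof}

From now on morphisms have degree zero unless we say otherwise. An endomorphism of $B_y$ which factors through a word shorter than $\un y$ is not invertible, so it lies in the maximal ideal of the local ring $\End^0(B_y)$.

\subsection{Pitchforks}

Let $\un w=s_1\cdots s_n$, and suppose that $s_{i-1}=s_{i+1}$. The \emph{pitchfork} $\pi_i$ puts a dot on strand $i$ and merges its two neighbors. It has degree zero, and its target is the reduced word obtained by deleting $s_is_{i+1}$. Write $\iota_i=\overline{\pi_i}$.

\begin{lemma}\label{lem:pitch}
We have $\pi_i\iota_i=a_{s_{i-1},s_i}$, and $\pi_i\iota_j=1$ if $|i-j|=1$. If $|i-j|\ge2$, then $\pi_i\iota_j$ is a pitchfork followed by a flipped pitchfork, so it factors through a word of length $n-4$.
\end{lemma}

\begin{proof}
If $i=j$, the diagram is a loop containing the barbell $\alpha_{s_i}$. Polynomial forcing gives a needle, which vanishes, plus $a_{s_{i-1},s_i}$ times the identity. If $|i-j|=1$, each dot lands on a leg of a trivalent vertex and cancels it. If $|i-j|=2$, apply the Frobenius relation. If $|i-j|>2$, the two maps involve disjoint strands.
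\end{proof}

\subsection{The main theorem}\label{subsec:main}

\begin{thm}[Elias-Libedinsky]\label{thm:main}
Assume that $[k]_{s,t}$ is invertible in $\Bbbk$ for all $k\ge1$ and $s\ne t$. Then $[B_w]=b_w$ for every $w\in W$. For $\un x=s_1\cdots s_m$ and $s\in S$,
\[
B_xB_s\cong\begin{cases}B_x(1)\oplus B_x(-1)&\text{if } s=s_m,\\ B_{xs}\oplus B_{xs_m}&\text{if } s=s_{m-1},\\ B_{xs}&\text{otherwise.}\end{cases}
\]
\end{thm}

\begin{proof}
In a Krull-Schmidt category an object is determined by its class, so the second assertion follows from the first and \eqref{eq:dyer}. Suppose that the first fails, and let $\un w=s_1\cdots s_n$ be a shortest counterexample. Then $n\ge2$.

\smallskip
\emph{Step 1: the word $\un w$ alternates.} Put $x=s_1\cdots s_{n-1}$ and $z=s_1\cdots s_{n-2}$. The complement of $B_xB_{s_n}$ in $\un w$ is a sum of summands of shorter words, so
\[
B_xB_{s_n}\cong B_w\oplus\bigoplus_{\ell(y)<n}B_y^{\oplus c_y}.
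\]
By minimality $[B_x]=b_x$, and $[B_y]=b_y$ for each $y$ in the sum. Applying \eqref{eq:hom} to $\Hom^0(B_y,B_xB_{s_n})$ shows that $c_y$ is at most the coefficient of $b_y$ in $b_xb_{s_n}$. This product is $b_w$ or $b_w+b_z$, by \eqref{eq:dyer}. As $[B_w]\ne b_w$, the only possibility is that $n\ge3$ and
\[
[B_w]=b_w+b_z.
\]
The same argument on the left gives $[B_w]=b_w+b_{z'}$, where $z'=s_3\cdots s_n$. Hence $z=z'$. This says that $s_i=s_{i+2}$ for all $i$, so $\un w=stst\cdots$.

\smallskip
\emph{Step 2: there are too many copies of $B_z$.} For alternating words, \eqref{eq:dyer} and induction on $n$ show that the coefficient of $b_z$ in $[\un w]$ is $n-2$. The summand $B_w$ contributes $1$ to this coefficient, and every other summand $B_y$ has class $b_y$. So $B_z$ occurs exactly $n-3$ times in $\un w$.

On the other hand, the $n-2$ pitchforks $\pi_2,\dots,\pi_{n-1}$ all have target $\un z$. Together with their flips, they give maps
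\[
B_z^{\oplus(n-2)}\longrightarrow\un w\longrightarrow B_z^{\oplus(n-2)}.
\]
The composite is a matrix over $\End^0(B_z)=\Bbbk$. By Lemma \ref{lem:pitch} it agrees, modulo the maximal ideal, with the matrix in \eqref{eq:det} for $k=n-1$. Since $[n-1]_{s,t}$ is a unit, the composite is invertible. Thus $B_z$ occurs at least $n-2$ times in $\un w$, a contradiction.
\end{proof}

\begin{remark}
Step 1 makes no use of the hypothesis. For any realization, a shortest element with $[B_w]\ne b_w$ is therefore an alternating word $st\cdots$, of some length $k+1$ for which $[k]_{s,t}$ is not invertible.
\end{remark}

\section{The exact criterion and the idempotents}\label{sec:criterion}

We now drop the hypothesis on quantum numbers. A \emph{run} of $\un w$ is a maximal consecutive subword which alternates between two letters. Neighboring runs share one letter. Put $[k]_{s,t}!=[1]_{s,t}\cdots[k]_{s,t}$ and
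\[
\qb km_{s,t}=\frac{[k]_{s,t}!}{[m]_{s,t}!\,[k-m]_{s,t}!}.
\]
This quotient is formed with $a_{s,t}$ and $a_{t,s}$ as indeterminates. It is a polynomial in them, which we then evaluate in $\Bbbk$.

\begin{thm}[Elias-Libedinsky]\label{thm:criterion}
We have $[B_w]=b_w$ if and only if, for each run $st\cdots$ of $\un w$, of length $k+1$, the coefficients $\qb km_{s,t}$ with $0\le m\le k$ are invertible in $\Bbbk$.
\end{thm}

\subsection{A sum over paths}

Polynomial identities in $a_{s,t},a_{t,s}$ can be checked in $\mathbb Q(c,q)$, by setting $[2]_{s,t}=c(q+q^{-1})$ and $[2]_{t,s}=c^{-1}(q+q^{-1})$. Then $[k]_{s,t}$ is the usual quantum number $[k]$ for odd $k$, and is $c[k]$ for even $k$. Hence $\qb km_{s,t}$ is the usual quantum binomial coefficient, multiplied by $c$ when $m(k-m)$ is odd. The usual coefficient is a polynomial in $q+q^{-1}$ with the parity of $m(k-m)$, which confirms that $\qb km_{s,t}$ is a polynomial. For odd $k$ it is symmetric in $s$ and $t$, so a run may be read from either end.

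\begin{lemma}\label{lem:paths}
Let $(\beta_h)_{h\in\ZM}$ be units in a commutative $\Bbbk$-algebra. Suppose that $\beta_{h-1}+\beta_{h+1}$ equals $[2]_{s,t}\beta_h$ for even $h$ and $[2]_{t,s}\beta_h$ for odd $h$. Then
\[
\sum\frac1{\beta_{h_0}\beta_{h_1}\cdots\beta_{h_k}}=\qb km_{s,t}\frac{1}{\beta_{-m}\beta_{-m+1}\cdots\beta_p},
\]
where the sum is over the paths $0=h_0,\dots,h_k$ with $p$ steps $+1$ and $m$ steps $-1$, and $k=p+m$.
\end{lemma}

\begin{proof}
This is clear if $p=0$ or $m=0$. Otherwise, sorting the paths by their last step reduces it by induction to
\[
\qb{k-1}{m}_{s,t}\beta_p+\qb{k-1}{m-1}_{s,t}\beta_{-m}=\qb km_{s,t}\beta_{p-m}.
\]
This is a polynomial identity, linear in $(\beta_0,\beta_1)$. Over $\mathbb Q(c,q)$ it is equivalent to $[p]_{s,t}\beta_p+[m]_{s,t}\beta_{-m}=[k]_{s,t}\beta_{p-m}$. It suffices to test the two sequences equal to $q^{\pm h}$ for even $h$ and $cq^{\pm h}$ for odd $h$. Each term then has one factor $c$, and what remains is $[p]q^{\pm p}+[m]q^{\mp m}=[p+m]q^{\pm(p-m)}$, which is immediate.
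\end{proof}

\subsection{Morphisms to shorter words}

A \emph{subexpression} of $\un w=s_1\cdots s_n$ is a sequence $\eb\in\{0,1\}^n$. Put $x_i=s_1^{e_1}\cdots s_i^{e_i}$, and call $x_n$ the \emph{endpoint}. Step $i$ is labeled U if $x_{i-1}s_i>x_{i-1}$ and D otherwise, followed by the digit $e_i$.

Libedinsky's \emph{light leaf} $L_\eb\colon\un w\to\un{x_n}$ is built from left to right. A step U1 keeps the new strand, U0 dots it, D0 merges it with the strand to its left, and D1 merges it and dots the result. Its degree is $\#\mathrm{U0}-\#\mathrm{D0}$. The \emph{double leaves} $\overline{L_\fb}L_\eb$, for subexpressions $\eb$ of $\un w$ and $\fb$ of $\un y$ with a common endpoint, form an $R$-basis of $\Hom^\bullet(\un w,\un y)$ \cite{Lib}, \cite[\S6]{EW}. The link between light leaves and pitchforks used below is noted in the closing discussion of \cite[\S3]{EL}.

\begin{lemma}\label{lem:leaves}
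Morphisms between reduced words are $\Bbbk$-linear combinations of double leaves whose two halves have degree zero. If $\ell(y)<\ell(w)$, every morphism $\un w\to\un y$ has the form $\sum g_i\pi_i$, and every morphism $\un y\to\un w$ has the form $\sum\iota_ig_i$.
\end{lemma}

\begin{proof}
After a step U1 or D0, the element $x_i$ ends in $s_i\ne s_{i+1}$, so the next step is a U. Hence every maximal block of D's is preceded by a U0 and contains at most one D0. So $\deg L_\eb\ge0$, which proves the first claim. If $\deg L_\eb=0$, every U0 is followed by a D. If moreover the endpoint is not $w$, the labels begin $\mathrm{U1},\dots,\mathrm{U1},\mathrm{U0},\mathrm D$, and $L_\eb$ begins with a pitchfork. This proves the second claim, and flipping proves the third.
\end{proof}

Let $J_w\in\End^0(\un w)$ be an idempotent with image $B_w$.

\begin{lemma}\label{lem:J}
The morphism $1-J_w$ can be written both as $\sum g_i\pi_i$ and as $\sum\iota_ig_i'$. We have $[B_w]=b_w$ if and only if $\Hom^0(B_w,\un y)=0$ whenever $\ell(y)<\ell(w)$. In that case $\pi_iJ_w=0$ and $J_w\iota_i=0$ for all $i$, and $J_w$ is unique.
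\end{lemma}

\begin{proof}
By Lemma \ref{lem:noshift}, $1-J_w$ factors through a sum of shorter reduced words, so Lemma \ref{lem:leaves} applies. The classes $[\un y]$ with $\ell(y)<\ell(w)$ have the same $\ZM$-span as the corresponding $b_y$. So the equivalence follows from \eqref{eq:hom}, as does its analogue for $\Hom^0(\un y,B_w)$. These give $\pi_iJ_w=0$ and $J_w\iota_i=0$. Any other choice $J_w'$ then satisfies $J_w=J_w'J_w=J_w'$.
\end{proof}

\subsection{Localization}

Reduction to the residue field is a full monoidal functor which fixes words. It preserves indecomposability, since a nonzero quotient of a local ring is local. By induction on length it sends $B_w$ to $B_w$, and it induces the identity of $\HB$. To prove Theorem \ref{thm:criterion} we may therefore assume, until \S\ref{subsec:recursion}, that $\Bbbk$ is a field. Let $Q$ be the fraction field of $R$. The roots $x(\alpha_s)$, $x\in W$, are nonzero by Demazure surjectivity.

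The localization functor \cite[\S2]{EWloc} sends a word to the $Q$-vector space with a basis $\ket\eb$ indexed by its subexpressions. Morphisms act by linear maps which preserve endpoints. With digits added modulo $2$, the dots, merge and split act by
\[
\ket e\mapsto\delta_{e,0}\,\alpha_s,\qquad 1\mapsto\ket0,\qquad \ket{e_1e_2}\mapsto\ket{e_1+e_2},\qquad \ket e\mapsto\sum_{e_1+e_2=e}\frac{\ket{e_1e_2}}{s^{e_1}(\alpha_s)}.
\]
Inside a longer word, coefficients are twisted by the element of $W$ expressed to their left.

Write $\one$ for the basis vector $\ket{1\cdots1}$ of a reduced word $\un y$. The vectors $\overline{L_\eb}\one$, for subexpressions $\eb$ of $\un w$ with endpoint $y$, are linearly independent. This is the flipped form of the triangularity of light leaves \cite[Proposition 6.6]{EW}. All other double leaves $\un y\to\un w$ pass through words shorter than $\un y$, and so kill $\one$. Consequently:
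\begin{equation}\label{eq:tri}
\parbox{0.82\textwidth}{if $f\colon\un y\to\un w$ kills $\one$, then $f$ is a sum of composites through reduced words shorter than $\un y$.}
\end{equation}

Fix $\un w=s_1\cdots s_n$ with $n\ge2$. Put $\rho_i(\eb)=x_i(\alpha_{s_i})$ and $\eu(\eb)=\rho_1(\eb)\cdots\rho_n(\eb)$. When $s_{i-1}=s_{i+1}$ and $e_i=0$, the \emph{switch} at $i$ changes both $e_{i-1}$ and $e_{i+1}$. Call the result $\eb'$, and let $\hat\eb$ be obtained from $\eb$ by replacing $(e_{i-1},0,e_{i+1})$ with $e_{i-1}+e_{i+1}$. The formulas above give
\[
\pi_i\frac{\ket\eb}{\eu(\eb)}=\frac{\ket{\hat\eb}}{\rho_{i-1}(\eb)\eu(\hat\eb)},\qquad \iota_i\ket{\hat\eb}=\frac{\ket\eb-\ket{\eb'}}{\rho_{i-1}(\eb)},
\]
while $\pi_i\ket\eb=0$ if $e_i=1$. Note that $\rho_{i-1}(\eb')=-\rho_{i-1}(\eb)$.

Switches generate an equivalence relation on subexpressions. For a class $C$, let $\phi_C$ be the linear form which adds the coefficients of the $\ket\eb$ with $\eb\in C$, and put
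\[
\nu_C=\sum_{\eb\in C}\frac{\ket\eb}{\eu(\eb)},\qquad Z_C=\phi_C(\nu_C)=\sum_{\eb\in C}\frac1{\eu(\eb)}.
\]
By the formulas for $\pi_i$ and $\iota_i$, the $\nu_C$ are a basis of $N=\bigcap_i\ker\pi_i$, and every $\phi_C$ kills $M=\sum_i\operatorname{im}\iota_i$.

\begin{prop}\label{prop:Z}
We have $[B_w]=b_w$ if and only if $Z_C\ne0$ for every class $C$. In that case $J_w\ket\eb=\nu_C/Z_C$ for $\eb\in C$.
\end{prop}

\begin{proof}
Suppose that $[B_w]=b_w$, and let $\eb\in C$. By Lemma \ref{lem:J}, the vector $J_w\ket\eb$ lies in $N$ and is congruent to $\ket\eb$ modulo $M$. Write it as $\sum c_{C'}\nu_{C'}$. Applying $\phi_{C'}$ gives $c_{C'}Z_{C'}=\delta_{C,C'}$. So every $Z_C$ is nonzero, and the formula follows.

Now suppose that $[B_w]\ne b_w$. It suffices to find a nonzero $\xi\in N\cap M$, since applying the $\phi_C$ to it shows that some $Z_C$ vanishes. Consider the morphisms from $B_w$ to reduced words shorter than $\un w$. By Lemma \ref{lem:J} they are not all zero. Let $d<n$ be minimal such that each is a sum of composites through reduced words of length at most $d$. By minimality there is a morphism $B_w\to\un y$, with $\ell(y)=d$, which is not a sum of composites through shorter reduced words. Flipping preserves $B_w$ up to isomorphism, so there is a morphism $f\colon\un y\to B_w$ with the same property.

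View $B_w$ as a summand of $\un w$ and put $\xi=f\one$. This is nonzero by \eqref{eq:tri}, and it lies in $M$ by Lemma \ref{lem:leaves}. By the choice of $d$, it lies in $N$ provided that $gf\one=0$ for all $g\colon B_w\to\un u$ with $\ell(u)\le d$. If $u\ne y$ this is clear, as no subexpression of $\un u$ has endpoint $y$. If $u=y$, then $gf$ is a scalar $\lambda$ plus double leaves through shorter words, and $gf\one=\lambda\one$. If $\lambda$ were nonzero, $gf$ would induce an automorphism of $B_y$, and $B_y$ would be a summand of $B_w$. So $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
There is nothing to prove for $n\le1$. For $n\ge2$ we compute $Z_C$ in the Cayley tree of $W$. A subexpression is determined by its endpoint and the edges $E_i=\{x_i,x_is_i\}$. Here $E_1=\{1,s_1\}$, and $E_i$ meets $E_{i+1}$ at $x_i$.

For a run $s_a\cdots s_{a+k}=st\cdots$, the edges $E_a,\dots,E_{a+k}$ lie on the line $x_a\langle s,t\rangle$. Fix an orientation of each such line, and number its edges consecutively so that $E_a$ has number $0$. The run then traces a path $0=h_0,\dots,h_k$ with steps $\pm1$. Giving a subexpression amounts to giving one path for each run, and an end of $E_n$. A switch alters a single edge in the interior of a run, by exchanging two adjacent opposite steps. So a class is specified by the number $m$ of steps $-1$ in each run, which can be anything from $0$ to $k$, together with the endpoint.

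If edge number $h$ runs from $x$ to $xr$, put $\beta_h=x(\alpha_r)$. With $r'$ the other letter of the run, we have $\beta_{h+1}=xr(\alpha_{r'})$ and $\beta_{h-1}=-x(\alpha_{r'})$. Their sum is $[2]_{r,r'}\beta_h$, so Lemma \ref{lem:paths} applies. For $0\le j<k$ we have $\rho_{a+j}=\mp\beta_{h_j}$ when $h_{j+1}=h_j\pm1$. The runs account in this way for each of $\rho_1,\dots,\rho_{n-1}$ once, and $\rho_n$ is constant on $C$. Hence, with $p=k-m$,
\[
Z_C=\frac1{\rho_n}\prod_{\text{runs}}\qb km_{s,t}\frac{(-1)^p\beta_{p-m}}{\beta_{-m}\cdots\beta_p}.
\]
Roots are nonzero, so the theorem follows from Proposition \ref{prop:Z}.
\end{proof}

\subsection{The recursive formula}\label{subsec:recursion}

Let $\Bbbk$ again be any complete local ring. The recursion of \cite{EL} is a short consequence of Theorem \ref{thm:main}. The morphism $\theta$ in the proof is the one familiar from the single clasp expansion of Jones-Wenzl projectors \cite{FK,Morrison}.

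\begin{prop}
Assume the hypothesis of Theorem \ref{thm:main}. Let $\un w=s_1\cdots s_n$ with $n\ge2$, and let its last run be $st\cdots$, of length $k+1$. Put $x=s_1\cdots s_{n-1}$, $z=s_1\cdots s_{n-2}$ and $K=J_x\otimes1$. If $k=1$ then $J_w=K$. Otherwise
\[
J_w=K+\frac{[k-1]_{s,t}}{[k]_{s,t}}\,K\iota_{n-1}J_z\pi_{n-1}K.
\]
\end{prop}

\begin{proof}
The image of $K$ is $B_w$ if $k=1$, and is $B_w\oplus B_z$ if $k\ge2$. In the latter case put $\theta=\sum_{j=1}^{k-1}[j]_{s,t}\,\iota_{n-k+j}J_z$. Let $a_j$ be the $j$-th diagonal entry in \eqref{eq:det}. Expanding those determinants along the last row gives $[j-1]_{s,t}+a_j[j]_{s,t}+[j+1]_{s,t}=0$. Since pitchforks kill $J_z$, Lemma \ref{lem:pitch} yields
\[
\pi_i\theta=0\quad(i<n-1),\qquad \pi_{n-1}\theta=-[k]_{s,t}J_z.
\]
By Lemma \ref{lem:J} for $x$, it follows that $\theta=K\theta=[k-1]_{s,t}K\iota_{n-1}J_z$. Thus $\pi_{n-1}K\iota_{n-1}J_z$ equals $-[k]_{s,t}/[k-1]_{s,t}$ times $J_z$. So the second term in the formula is the negative of an idempotent which cuts $B_z$ out of the image of $K$. Its complement in $K$ has image $B_w$, and is $J_w$ by uniqueness.
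\end{proof}

\begin{thebibliography}{99}

\bibitem{Abe}
N.~Abe, A homomorphism between Bott-Samelson bimodules, \emph{Nagoya Math. J.} (2024).

\bibitem{Dyer}
M.~Dyer, On some generalisations of the Kazhdan-Lusztig polynomials for ``universal'' Coxeter systems, \emph{J. Algebra} 116 (1988), 353--371.

\bibitem{Elias}
B.~Elias, The two-color Soergel calculus, \emph{Compos. Math.} 152 (2016), 327--398.

\bibitem{EL}
B.~Elias and N.~Libedinsky, Indecomposable Soergel bimodules for universal Coxeter groups, with an appendix by B.~Webster, \emph{Trans. Amer. Math. Soc.} 369 (2017), 3883--3910. arXiv:1401.2467.

\bibitem{EMTW}
B.~Elias, S.~Makisumi, U.~Thiel and G.~Williamson, \emph{Introduction to Soergel bimodules}, RSME Springer Series 5, Springer, 2020.

\bibitem{ERT}
B.~Elias, L.~Rogel and D.~Tubbenhauer, Idempotents, traces, and dimensions in Hecke categories. arXiv:2507.10061.

\bibitem{EWHodge}
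B.~Elias and G.~Williamson, The Hodge theory of Soergel bimodules, \emph{Ann. of Math.} 180 (2014), 1089--1136.

\bibitem{EW}
B.~Elias and G.~Williamson, Soergel calculus, \emph{Represent. Theory} 20 (2016), 295--374.

\bibitem{EWloc}
B.~Elias and G.~Williamson, Localized calculus for the Hecke category, \emph{Ann. Math. Blaise Pascal} 30 (2023). arXiv:2011.05432.

\bibitem{Fiebig}
P.~Fiebig, The combinatorics of Coxeter categories, \emph{Trans. Amer. Math. Soc.} 360 (2008), 4211--4233.

\bibitem{FK}
I.~Frenkel and M.~Khovanov, Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$, \emph{Duke Math. J.} 87 (1997), 409--480.

\bibitem{GJW}
J.~Gibson, L.~T.~Jensen and G.~Williamson, Calculating the $p$-canonical basis of Hecke algebras. arXiv:2204.04924.

\bibitem{Hazi}
A.~Hazi, Existence and rotatability of the two-colored Jones-Wenzl projector, \emph{Bull. Lond. Math. Soc.} 56 (2024), 1095--1113.

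\bibitem{JeW}
L.~T.~Jensen and G.~Williamson, The $p$-canonical basis for Hecke algebras, \emph{Contemp. Math.} 683 (2017). arXiv:1510.01556.

\bibitem{JuW}
D.~Juteau and G.~Williamson, Kumar's criterion modulo $p$, \emph{Duke Math. J.} 163 (2014). arXiv:1201.5341.

\bibitem{KL}
D.~Kazhdan and G.~Lusztig, Representations of Coxeter groups and Hecke algebras, \emph{Invent. Math.} 53 (1979), 165--184.

\bibitem{Lib}
N.~Libedinsky, Sur la cat\'egorie des bimodules de Soergel, \emph{J. Algebra} 320 (2008), 2675--2694.

\bibitem{Morrison}
S.~Morrison, A formula for the Jones-Wenzl projections. arXiv:1503.00384.

\end{thebibliography}

\end{document}
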